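\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,a4wide}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\bs}{\backslash}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

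\title[Optimal support bounds]{On the optimal bound for the support of supercuspidal matrix coefficients
of a reductive group over a local non-archimedean field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a reductive group over a $p$-adic field, we show that the Cartan projection of the support of a supercuspidal
matrix coefficient between vectors of levels $n$ and $m$ is at most $(n+m+O(1))\rho^\vee$, uniformly in the representation.
The linear term is optimal for every quasi-split semisimple group.
In positive characteristic we obtain a uniform linear bound with an unspecified slope.
Neither proof uses a classification of supercuspidal representations.
\end{abstract}

\maketitle

\section{Introduction}
Let $F$ be a local non-archimedean field with ring of integers $\OO$, uniformizer $\varpi$, and residue field of size $q$ and characteristic $p$.
Let $G$ be the group of $F$-points of a connected reductive group, with center $Z$.
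Fix a maximal split torus $A$, a set $\Delta$ of simple roots, and a special point $o$ in the apartment of $A$.
We write $\K$ for the maximal compact subgroup fixing $o$, and $K(n)$, $n\ge1$, for the Moy--Prasad subgroup $G_{o,(n-1)+}$ \cite{MP,KP}.
For $\GL_r$ these are the principal congruence subgroups.

Let $\aaa$ be the real span of the cocharacters of $A$, modulo the central ones.
Let $\dd:G\to\aaa$ be the Cartan projection. It is bi-$\K$-invariant, and $\dd(\lambda(\varpi))=\lambda$ for dominant $\lambda$.
Define $\rho^\vee\in\aaa$ by $\alpha(\rho^\vee)=1$ for all $\alpha\in\Delta$, and put
\[
\ball(t)=\{g\in G:\omega(\dd(g))\le t\,\omega(\rho^\vee)\text{ for all fundamental weights }\omega\}.
\]
For $t\ge0$ the condition says that $\dd(g)$ lies in the convex hull of the Weyl orbit of $t\rho^\vee$.
These sets are compact modulo $Z$ and stable under inversion.

Our main result is the following.\footnote{All representations of $G$ and of its Levi subgroups are complex and smooth, unless they are called rational.}

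\begin{theorem}\label{thm: main}
Let $(\pi,V)$ be an irreducible supercuspidal representation of $G$. Let $v\in V$ be fixed by $K(n)$, let $v^\vee\in V^\vee$ be fixed by $K(m)$,
and let $\Sigma$ be the support of $g\mapsto(\pi(g)v,v^\vee)$.
\begin{enumerate}
\item If $F$ has characteristic zero, then $\Sigma\subset\ball(n+m+C)$, where $C$ depends only on $G$.
\item If in addition $G$ is quasi-split and almost simple over $F$, then $\Sigma\subset\ball(n+m-2)$ for all $\pi$ outside a finite set that depends only on $G$.
\item In any characteristic, $\Sigma\subset\ball(c(n+m))$, where $c$ depends only on $G$.
\end{enumerate}
\end{theorem}

The linear term in the first part cannot be lowered in any direction.

\begin{proposition}\label{prop: sharp}
Suppose that $F$ has characteristic zero and that $G$ is semisimple and quasi-split. There is a constant $C$ such that, for all large $n$ and $m$,
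some set $\Sigma$ as above contains an element $g$ with $\dd(g)=t\rho^\vee$ and $t\ge n+m-C$.
\end{proposition}

At each fixed level, a bound independent of $\pi$ goes back to Bernstein \cite{Be}.
Linear growth in the level is property (PSC) of Finis--Lapid--M\"uller \cite{FLM}, who proved it for compactly induced representations
(see also \cite{FL}). Lapid \cite{La} proved it for $\GL_r$, in any characteristic, without using compact induction.
Recently Glazer--Lapid--Mao--Shusterman \cite{GLMS} proved it for all $G$ in characteristic zero.
They show that for $m=n$ we have $\log_q\norm{\Ad(g)}\le an+O(1)$ on $\Sigma$, where the slope $a$ is not specified, and they give the lower bound $a\ge2$.
By Theorem \ref{thm: main} one can take $a$ to be twice the largest height of a root. By Proposition \ref{prop: sharp} this is the best value for
quasi-split semisimple groups. For instance, it is $2(h-1)$ for a split almost simple group with Coxeter number $h$.
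(The uniformity in algebraic families that is also proved in \cite{GLMS} is not addressed here.)
In positive characteristic, Aizenbud--Gourevitch--Kazhdan--Sayag \cite{AGKS} proved a linear bound for general $G$ whose slope depends on $\pi$.
The third part of the theorem removes this dependence.

The natural expectation is that $\Sigma\subset\ball(n+m-2)$ without exception. Keeping track of constants in the argument of \cite{FLM} gives the following.

\begin{proposition}\label{prop: cind}
In any characteristic, if $\pi$ is compactly induced from an open subgroup that contains $Z$ and is compact modulo $Z$, then $\Sigma\subset\ball(n+m-2)$.
\end{proposition}

In particular, by \cite{BK}, one can take $c(r)=r-1$ in the main theorem of \cite{La}.
We have not proved the bound $\ball(n+m-2)$ in general. What is missing is the additive constant in characteristic zero, and the slope in positive characteristic.

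The first two parts of Theorem \ref{thm: main} are proved by a descent on the level.
Near nilpotent elements we move by a Jacobson--Morozov cocharacter, in the spirit of Howe and Moy--Prasad \cite{Ho,MP}. This is the source of $\rho^\vee$.
Near the other elements we pass to a twisted Levi subgroup, using open subgroups modelled on those of \cite{Ho,HM,Yu}.
Such a passage occurs a bounded number of times and has a bounded cost, so no tameness is needed.
The descent ends at a character to which Bernstein's proof of uniform admissibility \cite{Be} applies.

The third part has an independent proof. As in \cite{GLMS}, we study a sequence of Hilbert--Schmidt norms and use that an
exponential polynomial which eventually vanishes is zero. In place of orbital integrals and motivic integration we use the Plancherel formula and
induction on Levi subgroups. Induced representations are handled by the Bruhat filtration, following \cite{FL}.

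\section{A variant for twisted Levi subgroups}\label{sec: twisted}
In this section $F$ has characteristic zero, $G$ is semisimple with $\Delta\ne\emptyset$, and $(\pi,V)$ is irreducible and supercuspidal.
We fix an invariant inner product on $V$. For the induction we need a version of Theorem \ref{thm: main} in which fixed vectors are replaced by certain eigenvectors.

Let $\langle\cdot,\cdot\rangle$ be the Killing form of $\g=\operatorname{Lie}G$, and let $L^*$ denote the dual of an $\OO$-lattice $L$.
Let $\psi$ be a character of $F$ of conductor $\OO$. Fix a faithful rational representation of $G$ and a lattice in it.
Call a lattice $L\subset\g$ \emph{small} if it maps the latter lattice into $p^2$ times itself, and $[L,L]\subset p^2L$.
By the Campbell--Hausdorff formula \cite[II.8, III.7]{Bou}, $\exp L$ is then a compact open subgroup, $\exp$ preserves Haar measure, and
\begin{equation}\label{eq: CH}
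\log(\exp Y\exp Y')\in Y+Y'+p^{-1}[L,L],\qquad Y,Y'\in L.
\end{equation}
Moreover, if $L$ is the direct sum of the sublattices $L^+,L^0,L^-$ on which a cocharacter has positive, zero and negative weights, then
$\exp L=\exp L^+\exp L^0\exp L^-$, in any order.

For $X\in\g$ and a lattice $L$ contained in a conjugate of a small lattice, set
\[
V(L,X)=\{v\in V:\pi(\exp Y)v=\psi(\langle X,Y\rangle)v\text{ for all }Y\in L\}.
\]
This space depends only on $L$ and $X+L^*$, and it grows when $L$ shrinks. Also $\pi(g)V(L,X)=V(\Ad(g)L,\Ad(g)X)$. We will use two further facts.
\begin{enumerate}
\item[(a)] If $V(L,X)\not\perp V(L',X')$, then $X+L^*$ meets $X'+L'^*$. Indeed, $X-X'$ lies in $(L\cap L')^*=L^*+L'^*$.
\item[(b)] Let $L\subset\tilde L$ with $\tilde L$ small, $[\tilde L,\tilde L]\subset p^2L$ and $\langle X,[\tilde L,\tilde L]\rangle\subset p\OO$.
Then $V(L,X)$ is the sum of the spaces $V(\tilde L,X')$, $X'\in X+L^*$.
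Indeed, by \eqref{eq: CH} each $X'$ defines a character of $\exp\tilde L$, and we apply Fourier inversion on $\tilde L/L$.
\end{enumerate}

Let $H$ be a twisted Levi subgroup of $G$, that is, the centralizer of an $F$-torus.
Write its Lie algebra as $\h=\z\oplus\h'$, with $\z$ the center and $\h'=[\h,\h]$.
Choose a maximal split torus $A_H$ of $H$ and a special parahoric subgroup $K_H$ in good position with respect to it.
Every rational representation of $H$ has an \emph{adapted} lattice, by which we mean one that is stable under $K_H$ and graded by the weights of $A_H$.
(Take a lattice that is a module for the Bruhat--Tits group scheme of $K_H$ \cite{BT}.)

We measure elements of $G$ as follows. Fix a maximal standard parabolic subgroup, with nilradical $\mathfrak n$.
Let $E$ be the rational representation generated by the line $\bigwedge^{\dim\mathfrak n}\mathfrak n$ in $\bigwedge^{\dim\mathfrak n}\g$.
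Its highest weight $\omega$ is a positive multiple of the corresponding fundamental weight. Using the operator norm of an adapted lattice in $E$, put
\[
\ell(g)=\omega(\rho^\vee)^{-1}\log_q\max(\norm g,\norm{g^{-1}}).
\]
The function $\ell$ is symmetric and subadditive, and it changes by $O(1)$ when $H$ is changed. By the Cartan decomposition,
\begin{equation}\label{eq: ell}
\omega(\dd(g))\le\omega(\rho^\vee)\ell(g)+O(1).
\end{equation}
If $G$ is quasi-split and almost simple over $F$, let $\kappa$ be the maximum of $\omega(\mu)/\omega(2\rho^\vee)$ over the vectors $\mu\ne2\rho^\vee$
with $\alpha(\mu)\in\{0,1,2\}$ for all $\alpha\in\Delta$. Since the root system is irreducible, $\omega$ is positive on every non-zero dominant vector, so $\kappa<1$.
For other $G$ put $\kappa=1$.

Next we attach lattices to elements of $\z$. Group the non-zero weights of the connected center of $H$ on $\g\otimes\bar F$ into orbits $j$ under the Galois group and $\pm1$.
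This gives an $H$-stable orthogonal decomposition $\g=\h\oplus\h^\perp$, $\h^\perp=\bigoplus_j\g_j$.
Fix adapted lattices $\Lambda_j\subset\g_j$ and $\Lambda=(\Lambda\cap\z)\oplus(\Lambda\cap\h')\subset\h$.
Duals of lattices in $\h$ or in $\h^\perp$ are taken inside these spaces.
Let $S\in\z$ have centralizer $H$. All eigenvalues of $\ad S$ on $\g_j$ have the same absolute value $q^{w_j}$. Put
\[
d_j=\lfloor w_j/2\rfloor,\qquad\delta=\min_jd_j,\qquad\Xi=\bigoplus_j\varpi^{d_j}\Lambda_j,\qquad L(n,b)=\varpi^n\Lambda\oplus\varpi^b\Xi.
\]
For $H=G$ we have $S=0$, $\Xi=0$ and $\delta=\infty$.

By the ultrametric inequality, $[\g_i,\g_j]$ has a component in $\g_k$ only if $d_k\le\max(d_i,d_j)$.
Also, over a finite extension, $\ad S$ is diagonal in a basis independent of $S$.
Hence there is a positive integer $c\ge\val(p)$, independent of $S$, such that
\begin{gather}
[L(n,b),L(n',b')]\subset p^2L(n'',b''),\label{eq: comm}\\
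n''=\min(n+n',\,2\delta+b+b')-c,\qquad b''=\min(n+b',\,n'+b,\,\delta+b+b')-c,\notag\\
\varpi^c\Xi^*\subset[S,\Xi]\subset\varpi^{-c}\Xi^*.\label{eq: selfdual}
\end{gather}
We also require that $\varpi^c(\Lambda\oplus\bigoplus\Lambda_j)$ maps the chosen lattices in $E$ and in the faithful representation into $p^2$ times themselves.
For a given $b$ we abbreviate $V(n,S)=V(L(n,b),S)$.

\begin{theorem}\label{thm: twisted}
For every twisted Levi subgroup $H$ there is a constant $\gamma$, and for every sufficiently large $b$ there is a constant $C$, with the following property for all $\pi$ and $S$.
Suppose that $n,m\ge20b$, that $2\delta\ge\max(n,m)+\gamma$, and that $V(n,S)\not\perp\pi(g)V(m,S)$. Then $\ell(g)\le R(n,m)+C$, where
\[
R(n,m)=\begin{cases}\kappa(n+m)&H\ne G,\\ n+m-2(1-\kappa)n_\pi&H=G.\end{cases}
\]
Here $n_\pi$ is the least $k\ge20b$ with $V(k,0)\ne0$.
\end{theorem}

The theorem will be deduced from two propositions. In both, $b\ge c$ and $\gamma\ge2c$ is a sufficiently large constant depending only on the data attached to $H$.
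In particular, the eigenvalues of $\ad Y$, $Y\in\Lambda^*$, have absolute value less than $q^\gamma$. Put
\[
\Theta=\{B\in\h^\perp:[S,B]\in\varpi^{-b}\Xi^*\},\qquad J=\exp\Theta,\qquad\tilde n=\lceil n/2\rceil+c,\qquad\tilde L_n=L(\tilde n,c).
\]

\begin{proposition}\label{prop: intertwine}
Let $n\ge m\ge20b$ and $2\delta\ge n+\gamma$. Then $\ell$ vanishes on $J$, and $J$ preserves $V(n,S)$.
If $V(n,S)\not\perp\pi(g)V(m,S)$, then $g\in JhJ$ for some $h\in H$, and there are $Y_1\in\varpi^{-n}\Lambda^*$ and $Y_2\in\varpi^{-m}\Lambda^*$ such that
\[
Y_1=\Ad(h)Y_2\qquad\text{and}\qquad V(\tilde L_n,S+Y_1)\not\perp\pi(h)V(\tilde L_m,S+Y_2).
\]
\end{proposition}

\begin{proposition}\label{prop: bounded}
Fix $b$ and $n\ge20b$. There is a constant $C$, independent of $\pi$ and $S$, such that $\ell(g)\le C$ whenever $2\delta\ge n+\gamma$ and $V(n,S)\not\perp\pi(g)V(n,S)$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop: intertwine}]
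Write $L=L(n,b)$ and $L'=L(\tilde n,-b-c)$. By \eqref{eq: selfdual} we have $\Theta\subset\varpi^{-b-c}\Xi$.
Substituting $n\ge20b\ge20c$ and $2\delta\ge n+2c$ in \eqref{eq: comm} gives
\begin{equation}\label{eq: four}
[\Theta,L]\subset p^2L,\quad[\Theta,\tilde L_n]\subset p^2\tilde L_n,\quad[\tilde L_n,\tilde L_n]\subset p^2L,\quad[L',L']\subset p^2L'.
\end{equation}
The lattices $L\subset\tilde L_n\subset L'$ are small, $J\subset\exp L'$, and $\ell$ vanishes on $\exp L'$.
By \eqref{eq: selfdual} we also have $\langle S,[\tilde L_n,\tilde L_n]\rangle\subset p\OO$.

We claim that
\begin{equation}\label{eq: hensel}
S+L^*=\Ad(J)(S+\varpi^{-n}\Lambda^*).
\end{equation}
Note that $L^*=[\Theta,S]\oplus\varpi^{-n}\Lambda^*$, and that $[\Theta,L^*]\subset p^2L^*$ by duality. For $B\in\Theta$ and $Y\in\varpi^{-n}\Lambda^*$,
\[
\Ad(\exp B)(S+Y)-S=[B,S]+Y+\sum_{k\ge2}\frac{(\ad B)^{k-1}}{k!}[B,S]+\sum_{k\ge1}\frac{(\ad B)^k}{k!}Y.
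\]
The first two terms define an isomorphism $\Theta\oplus\varpi^{-n}\Lambda^*\to L^*$. The rest is a convergent power series with coefficients in $pL^*$.
So \eqref{eq: hensel} follows from Hensel's lemma. By \eqref{eq: four}, $J$ normalizes $L$ and $\tilde L_n$, and by \eqref{eq: hensel} it preserves $V(n,S)$.
All of this applies to $m$ as well, with the same $J$.

Now assume that $V(n,S)\not\perp\pi(g)V(m,S)$. By (b), there are $X_1\in S+L(n,b)^*$ and $X_2\in S+L(m,b)^*$ with
$V(\tilde L_n,X_1)\not\perp\pi(g)V(\tilde L_m,X_2)$. By (a), we can choose them so that $X_1=\Ad(g)X_2$.
Write $X_i=\Ad(j_i)(S+Y_i)$ as in \eqref{eq: hensel}, and put $h=j_1^{-1}gj_2$. Then $\Ad(h)(S+Y_2)=S+Y_1$, and it remains to show that $h\in H$.

Assume that $H\ne G$. Since $S$ commutes with $Y_i$, the space $\h$ is the sum of the generalized eigenspaces of $\ad(S+Y_i)$ for the eigenvalues of absolute value
less than $q^{2\delta}$. Hence $h$ normalizes $\h$, and it acts on $\z$ through the finite group $N_G(H)/H$.
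Projecting to $\z$, we get $\norm{\Ad(h)S-S}=O(q^n)$. Let $S'$ be the average of $S$ over the finite cyclic group by which $h$ acts.
Then $S'$ is fixed by $h$, and $\norm{S'-S}=O(q^n)$. For large $\gamma$ the centralizer of $S'$ therefore has Lie algebra $\h$.
It is connected, because we are in characteristic zero. Thus $h\in H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: bounded}]
We adapt the argument of \cite{Be}. Let $L=L(n,b)$, $W=V(n,S)$ and $D=\dim W<\infty$. Let $e$ be the orthogonal projection onto $W$.
It commutes with $J$ and with $K_H$. We omit $\pi$ from the notation.

For a cocharacter $\mu$ of $A_H$ put $a_\mu=\mu(\varpi)$ and $T_\mu=ea_\mu e$, and decompose $L=L^+_\mu\oplus L^0_\mu\oplus L^-_\mu$.
The element $S$ is orthogonal to $L_\mu^\pm$. The factorization of $\exp L$ therefore gives $T_\mu=e^+a_\mu e$, where $e^+$ is the average over $\exp L^+_\mu$. Consequently,
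\begin{equation}\label{eq: mult}
eua_\mu e=(eue)T_\mu\qquad\text{if }u\in H\text{ and }\Ad(u)L_\mu^+\subset L.
\end{equation}
The kernels of the non-zero weights of $A_H$ on $\g$ cut the cocharacter space into finitely many closed pointed cones.
Let $\mu_1,\dots,\mu_l$ be non-zero generators of the monoid of cocharacters in one of them. By \eqref{eq: mult}, $\mu\mapsto T_\mu$ is multiplicative on this monoid.
The matrix coefficients of $\pi$ are compactly supported, so the commuting operators $T_{\mu_i}$ are nilpotent. Thus $T_{\mu_i}^D=0$.

By the Cartan decomposition, $H$ is the union of the sets $K_Hfa_\mu K_H$, where $f$ runs over a finite subset of $H$.
Choose $t$, independently of $S$, such that $\Ad(f)\varpi^tL\subset L$ for all these $f$.
Given $\mu=\sum k_i\mu_i$, put $\mu'=\sum\min(k_i,t)\mu_i$ and $\mu''=\mu-\mu'$.
A weight that is positive on $\mu''$ is at least $t$ on $\mu'$. So \eqref{eq: mult} applies to $u=fa_{\mu'}$ and $\mu''$.
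Together with Proposition \ref{prop: intertwine}, this shows that if $ege\ne0$, then
\begin{equation}\label{eq: form}
g=j_1k_1ua_{\mu''}k_2j_2,\qquad ege=j_1k_1(eue)T_{\mu''}k_2j_2.
\end{equation}
Here $j_i\in J$, $k_i\in K_H$, and $u$ lies in a finite set independent of $S$ and $\pi$.

The operators $ege$ span $\End(W)$, since $\pi$ is irreducible. The group $\exp L$ acts on $W$ by scalars.
Hence the operators in $J$ span a space of dimension at most $[L':L]$, and those in $K_H$ span a space of dimension at most $[K_H:K_H\cap\exp\varpi^n\Lambda]$.
Both numbers are independent of $S$. By Kazhdan's lemma \cite[\S4]{BZ}, a commutative algebra of $D\times D$ matrices with $l$ generators has dimension at most $D^{2-2^{1-l}}$.
Taking $l\ge1$ large enough for all the cones, we obtain $D^2=O(D^{2-2^{1-l}})$. Therefore $D$ is bounded.
In \eqref{eq: form} the coefficients of $\mu''$ are less than $D$, so $\ell(g)$ is bounded.
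\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: twisted}]
We use induction on $\dim H$ and, for fixed $H$ and $b$, induction on $n+m$. By symmetry we may assume that $n\ge m$.
Note that $R(n,m)\ge\kappa(n+m)$, because for $H=G$ the hypothesis forces $n,m\ge n_\pi$.
Since $V(m,S)\subset V(n,S)$, Proposition \ref{prop: bounded} disposes of any bounded range of $n$. So we may assume that $n$ exceeds a constant depending on $H$ and $b$.

Take $h$, $Y_1$, $Y_2$ as in Proposition \ref{prop: intertwine}. Then $\ell(g)=\ell(h)$.
The elements $Y_1$ and $Y_2$ have the same component in $\z$. Adding it to $S$ does not change the numbers $w_j$, so we may assume that $Y_1,Y_2\in\h'$.
Put $U_i=\varpi^nY_i\in\Lambda^*$. Let $t_0$ be twice the largest height of a root of $A$ in $G$, and assume that $b\ge c+t_0$. There are two cases.

\emph{Case 1: $U_1$ is congruent modulo $\varpi^{t_0+2}\Lambda^*$ to a nilpotent element $U\in\h'$.}
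By the Jacobson--Morozov theorem, some $H$-conjugate of $U$ has weight $2$ for a cocharacter $\mu$ of $A_H$ that comes from a homomorphism $\operatorname{SL}_2\to H$.
(If $U=0$, take $\mu=0$.) By the Iwasawa decomposition, there is $k\in K_H$ such that $\Ad(k)U$ involves only weights $\ge2$ of $\mu$. Put $u=\mu(\varpi)k$.

Let $\mu^+$ be the dominant cocharacter of $A$ that is conjugate to $\mu$ in $G$. By Dynkin's theorem the absolute simple roots take the values $0,1,2$ on $\mu^+$,
and hence so do the roots in $\Delta$. Thus the weights of $\mu$ on $\g$ lie in $[-t_0,t_0]$, and
\[
\ell(u)=\omega(\mu^+)/\omega(\rho^\vee)\le2.
\]
If $G$ is quasi-split and $\mu^+=2\rho^\vee$, then $U$ is a regular nilpotent element of $\g$. It then commutes with no non-zero semisimple element, so $H=G$.
In all cases we get $\ell(u)\le R(n,m)-R(n-2,m)$.

Since the lattices are adapted, $\Ad(u)Y_1\in\varpi^{-(n-2)}\Lambda^*$ and $\Ad(u)\tilde L_n\supset\varpi^{t_0}\tilde L_n\supset L(n-2,b)$. Therefore
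\[
\pi(u)V(\tilde L_n,S+Y_1)\subset V(n-2,S).
\]
Also $V(\tilde L_m,S+Y_2)\subset V(m,S)$. Hence $V(n-2,S)\not\perp\pi(uh)V(m,S)$. By induction,
\[
\ell(h)\le\ell(u)+\ell(uh)\le\ell(u)+R(n-2,m)+C\le R(n,m)+C.
\]

\emph{Case 2: there is no such $U$.}
Then $U_1$ lies in a fixed compact set $\mathcal C\subset\Lambda^*\cap\h'$ without nilpotent elements. The spectral radius of $\ad U_1$ is thus bounded below.
Since $U_1$ is conjugate to $U_2\in\varpi^{n-m}\Lambda^*$, we get $n-m=O(1)$.

We recall the basic step of Harish-Chandra's descent. Let $X\in\h$ be semisimple, with centralizer $\h_X$ in $\h$,
and let $\mathcal U$ be a sufficiently small open neighborhood of $0$ in $\h_X$.
The map $H\times(X+\mathcal U)\to\h$ given by conjugation is a submersion. Its image contains every element with semisimple part $X$,
because a nilpotent element of $\h_X$ can be conjugated into $\mathcal U$ inside the centralizer of $X$.

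Let $\mathcal P$ be the closure of the set of $H$-conjugate pairs in $\mathcal C\times\Lambda^*$. It is compact.
The semisimple parts $X_1,X_2$ of a pair in $\mathcal P$ are $H$-conjugate. Indeed, by the previous paragraph there are $h_k\in H$, and
$\eta_{i,k}\in\h_{X_i}$ tending to $0$, with $\Ad(h_k)(X_2+\eta_{2,k})=X_1+\eta_{1,k}$.
Comparing the generalized eigenspaces for the small eigenvalues, we get $\Ad(h_k)\h_{X_2}=\h_{X_1}$ for large $k$.
The induced maps between the centers lie in a finite set. Projecting to the centers and passing to the limit along a subsequence, we find that $\Ad(h_k)X_2=X_1$ for some $k$.

Consider a pair in $\mathcal P$, and let $X\ne0$ be the semisimple part of its first member. The centralizer $H_1$ of $X$ in $H$ is a twisted Levi subgroup of $G$ of smaller dimension.
We mark the objects attached to it with a subscript $1$. Choose $t_1$ so large that the descent above applies to $\mathcal U=\varpi^{t_1}\Lambda_1^*$, and that
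\begin{equation}\label{eq: gap}
\log_q\min(1,\abs\beta)\ge\gamma_1+2-t_1\quad\text{for every non-zero eigenvalue $\beta$ of $\ad X$ on $\h$}.
\end{equation}
There is a compact set $\Omega\subset H$ such that both members of any nearby pair can be conjugated into $X+\varpi^{t_1}\Lambda_1^*$ by elements of $\Omega$.
Since $\mathcal P$ is compact, finitely many triples $(X,t_1,\Omega)$ suffice. From now on, constants may depend on this finite list.

Choose a triple in the list and $u_1,u_2\in\Omega$ with $\Ad(u_i)U_i\in X+\varpi^{t_1}\Lambda_1^*$. Put $S_1=S+\varpi^{-n}X\in\z_1$ and $n_1=n-t_1$.
The eigenvalues of $\ad S_1$ on $\g_j$ still have absolute value $q^{w_j}$. Those on $\h/\h_1$ have absolute value $q^{n+O(1)}$.
By \eqref{eq: gap} we have $2\delta_1\ge n_1+\gamma_1$. Moreover, $\Xi_1\subset\varpi^{-O(1)}\tilde L_n$ and $\tilde L_n\subset\tilde L_m$.
Hence, for a sufficiently large constant $b_1$ and all large $n$, the lattice $L_1=L_1(n_1,b_1)$ is contained in both $\Ad(u_1)\tilde L_n$ and $\Ad(u_2)\tilde L_m$,
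and $n_1\ge20b_1$. Since $S+\Ad(u_i)Y_i\in S_1+L_1^*$, it follows that
\[
V(L_1,S_1)\not\perp\pi(u_1hu_2^{-1})V(L_1,S_1).
\]
The theorem for $H_1$ now gives $\ell(h)\le2\kappa n+O(1)\le R(n,m)+O(1)$.
The last constant does not involve $C$. So the induction closes once $C$ is large enough.
\end{proof}

\section{A variant for Hecke operators}\label{sec: hecke}
In this section $F$ and $G$ are arbitrary, and the notation of \S\ref{sec: twisted} is not in force.
Fix a cocharacter $\lambda$ of $A$ and put $a=\lambda(\varpi)$. Let $Q=LN$ be the parabolic subgroup such that $L$ centralizes $\lambda$ and $a$ contracts $N$.
Let $\bar N$ be the opposite of $N$. For $n\ge1$ write $K=K(n)$ and $K^+=K\cap N$. We denote the average over a compact group $K'$ by $e_{K'}$, and put $T=e_Kae_K$.
By the Iwahori factorization of $K$, on the $K$-fixed vectors of any representation we have
\begin{equation}\label{eq: Tk}
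T^k=e_Ka^ke_K=e_{K^+}a^k,\qquad k\ge0.
\end{equation}

\begin{theorem}\label{thm: hecke}
If $\lambda$ is not central, there is a positive integer $c$ such that, for every $n\ge1$, the operator $T^{cn}$ vanishes on every irreducible supercuspidal representation of $G$.
\end{theorem}

We argue by induction on $\dim G$. So we assume the theorem for all proper Levi subgroups $M\supset A$, with the subgroups $K(n)\cap M$, and for all cocharacters.
We need two results. We write $I_P$ for normalized induction. The \emph{degree} of a rational function is the order of its pole at infinity.

\begin{proposition}\label{prop: induced}
Let $P=MU$ be a proper parabolic subgroup with $M\supset A$. There are an integer $c$, elements $a_1,\dots,a_l$ of the center of $M$, and constants $\kappa_1,\dots,\kappa_l>0$
with the following property. For every $n\ge1$ and every irreducible supercuspidal representation $\sigma$ of $M$, with central character $\omega_\sigma$,
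\[
T^{cn}\prod_{i=1}^l(T-\kappa_i\omega_\sigma(a_i))=0\qquad\text{on }I_P(\sigma)^K.
\]
\end{proposition}

\begin{lemma}\label{lem: cone}
Let $\Gamma$ be a lattice with a norm, and let $\gamma_1,\dots,\gamma_d\in\Gamma$ and $\epsilon_1,\dots,\epsilon_d\in\{0,1\}$.
There is a constant $C$ with the following property. Let $\gamma\in\Gamma$, and let $c_1,\dots,c_d$ be complex numbers with $\abs{c_i}<1$ whenever $\epsilon_i=0$. Then
\[
\sum_{x\in\N^d:\ \sum x_i\gamma_i=\gamma}\ \prod_i(c_iz^{\epsilon_i})^{x_i}
\]
is a rational function of $z$ of degree at most $C(1+\abs\gamma)$. Here $\N=\{0,1,\dots\}$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop: induced}]
Order the double cosets $Pw_iQ$, with $w_i$ normalizing $A$, so that the sets $\mathcal Z_i=\bigcup_{j\le i}Pw_jQ$ are closed.
Let $V_i$ be the space of functions in $I_P(\sigma)^K$ that vanish on $\mathcal Z_i$. By \eqref{eq: Tk} it is stable under $T$.
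It is also stable under $\K\cap L$, which commutes with $T$. It suffices to find, for each $i$, a polynomial $\mathcal Q$ with $\mathcal Q(T)V_{i-1}\subset V_i$,
of the form $x^{O(n)}$ or $x^{O(n)}(x-\kappa_i\omega_\sigma(w_iaw_i^{-1}))$. After conjugating $P$ and $\sigma$, we may assume that $w_i=1$.

The set $\mathcal Z_{i-1}K(1)=\mathcal Z_{i-1}(K(1)\cap\bar N)$ is open, so its complement in $PQ$ is compact modulo $P$.
Also, $PN$ is closed in $PQ$, and $P\bs PN\simeq(P\cap N)\bs N$. Hence there is $k_0\ge0$ such that
\[
PN\subset Pa^{-k_0}(N\cap\K)a^{k_0}\ \cup\ \mathcal Z_{i-1}(K(1)\cap\bar N).
\]
Multiply this on the right by $a^n$, and note that $a^{-n}(K(1)\cap\bar N)a^n\subset K$.
We see that the restriction to $PN$ of any $\phi\in V_{i-1}$ is supported in $Pa^{-k_0-n}(N\cap\K)a^{k_0+n}$.
Since $a^n(N\cap\K)a^{-n}\subset K^+$, it follows from \eqref{eq: Tk} that for $k\ge k_1:=k_0+2n$ the restriction of $T^k\phi$ to $PN$ is supported in $PK^+$.

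Let $\phi'=T^k\phi$ with $k\ge k_1$, and let $N_1=a^{-1}K^+a$. Then $(T\phi')(1)$ is $\delta_P^{1/2}(a)\sigma(a)$ applied to the average of $\phi'$ over $N_1$.
We have $N_1=(N_1\cap P)(N_1\cap\bar U)$, where $\bar U$ is the opposite of $U$. On $N_1\cap\bar U$, the function $\phi'$ equals $\phi'(1)$ on $K^+\cap\bar U$ and vanishes elsewhere. Therefore
\[
(T\phi')(1)=\kappa_iT_M(\phi'(1)),\qquad\kappa_i=\delta_P^{1/2}(a)[N_1\cap\bar U:K^+\cap\bar U]^{-1},
\]
where $T_M$ is the operator $e_{K\cap M}ae_{K\cap M}$ in $\sigma$. The constant $\kappa_i$ does not depend on $n$.

If $\lambda$ is central in $M$, take $\mathcal Q(x)=x^{k_1}(x-\kappa_i\omega_\sigma(a))$. Otherwise $T_M^{c'n}=0$ for some $c'$ by induction, and we take $\mathcal Q(x)=x^{k_1+c'n}$.
In both cases $\mathcal Q(T)\phi$ vanishes at $1$, hence on $PK^+$, hence on $PN$.
Applying this to the translates of $\phi$ by $\K\cap L$, we conclude that it vanishes on $PN(\K\cap L)=PQ$.
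\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: cone}]
Let $b_1,\dots,b_s$ be non-zero generators of the monoid of solutions $x$ for $\gamma=0$, and let $B\ge1$ bound their coordinates.
Given a solution $x$ for $\gamma$, subtract $b_1$ from it as many times as possible inside $\N^d$, then $b_2$, and so on.
This gives $x=y+\sum n_jb_j$. The tuples $(y,n_1,\dots,n_s)$ that arise are exactly those for which $y$ is a solution for $\gamma$ and,
for every $i$, the vector $y+\sum_{j>i}n_jb_j-b_i$ has a negative coordinate. This condition depends only on $y$ and on the numbers $\min(n_j,B)$.

The set $I=\{i:y_i\ge B\}$ supports no $b_j$. Hence it supports no non-zero non-negative real solution of $\sum x_i\gamma_i=0$.
By compactness, $\abs x=O(\abs{\sum x_i\gamma_i})$ for non-negative $x$ supported in $I$. Thus $\abs y=O(1+\abs\gamma)$.
Summing over the $n_j$, we express the series as a finite sum of fractions. Each numerator is a monomial in $z$ of degree $O(1+\abs\gamma)$.
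Each denominator is a product of non-zero polynomials $1-\prod_i(c_iz^{\epsilon_i})^{b_{j,i}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: hecke}]
Harish-Chandra's Plancherel formula holds in every characteristic \cite[VIII.1]{Wa}. It states that for a bi-$K$-invariant compactly supported function $f$,
\[
f(1)=\sum_{(P',\tau)}c_\tau\int_{\T}\mu(\tau\otimes\chi)\tr I_{P'}(\tau\otimes\chi)(f)\,d\chi,\qquad c_\tau>0.
\]
The sum is over a finite set, depending only on $K$, of pairs of a standard parabolic subgroup $P'=M'U'$ and a discrete series representation $\tau$ of $M'$.
Here $\T$ is the torus of unitary unramified characters of $M'$, dual to a lattice $\Gamma$, and $\mu$ is a rational function that is regular on $\T$.
Up to an unramified twist, every supercuspidal representation of $G$ with a non-zero $K$-fixed vector occurs, with $\mu=1$.

Apply this to $f_k=(T^*)^kT^k$, multiply by $z^k$, and sum over $k\ge0$.
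Since $f_k(1)=\vol(Ka^kK)^{-1}$ is a geometric progression, the left-hand side is a rational function of negative degree.
The supercuspidal representations $\pi$ of $G$ contribute
\begin{equation}\label{eq: cusp}
\sum_\pi c_\pi\sum_{k\ge0}\norm{\pi(T)^k}_{\mathrm{HS}}^2z^k.
\end{equation}
This is a polynomial, because $\lambda$ is not central. We will show that every other pair $(P',\tau)$ contributes a rational function of degree $O(n)$,
with an implied constant independent of $\tau$. Then \eqref{eq: cusp} has degree $O(n)$, and the theorem follows by positivity.

For such a pair, $I_{P'}(\tau\otimes\chi)$ embeds in $I_P(\sigma\otimes\chi)$, where $P=MU\subset P'$ is a proper parabolic subgroup of $G$ and $\sigma$ is supercuspidal.
Put $u_k(\chi)=\tr I_{P'}(\tau\otimes\chi)(f_k)$. Realize the induced representations on $\K$. The matrix entries of $T$ and $T^*$ are then combinations of
characters $\chi(\gamma)$, with $\gamma$ in a fixed finite subset of $\Gamma$. Hence $u_k$ is a combination of $\chi(\gamma)$ with $\abs\gamma=O(k)$.

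Let $\lambda_i=\kappa_i\omega_\sigma(a_i)$. By Proposition \ref{prop: induced}, the sequence $u_k(\chi)$, $k\ge cn$, satisfies the linear recurrence
with characteristic roots $\bar\lambda_i\lambda_j\chi(a_i^{-1}a_j)$, $1\le i,j\le l$.
(Apply the Cayley--Hamilton theorem to the tensor product of the two companion matrices.) Therefore
\begin{equation}\label{eq: gen}
\sum_{k\ge0}u_k(\chi)z^k=\frac{\mathcal R(z,\chi)}{\prod_{i,j}(1-\bar\lambda_i\lambda_j\chi(a_i^{-1}a_j)z)},
\end{equation}
where $\mathcal R$ is a combination of monomials $z^k\chi(\gamma)$ with $k=O(n)$ and $\abs\gamma=O(n)$.

By the multiplicativity of intertwining operators \cite[IV.3, V.2]{Wa}, $\mu(\tau\otimes\chi)$ is a constant multiple of the product of the rank one factors
$\mu_\alpha(\sigma\otimes\chi)$, over the reduced roots $\alpha$ of the split center of $M$ in $U'$.
By Silberger's formula (\cite[Theorem 1.6]{Si}, see also \cite[\S3]{So}), each factor is a quotient of two Laurent polynomials in $\chi(h_\alpha)$ with exponents in $[-2,2]$.
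Here $h_\alpha$ is a non-zero multiple of the coroot, taken from a finite set depending only on $G$. Its image in $\Gamma$ is non-zero, as $\alpha$ is not a root of $M'$. Thus
\begin{equation}\label{eq: mu}
\mu(\tau\otimes\chi)=\frac{\mathcal R_0(\chi)}{\prod_i(1-c_i\chi(\gamma_i))}.
\end{equation}
The number of factors, the elements $\gamma_i\ne0$, and the exponents of the Laurent polynomial $\mathcal R_0$ are bounded in terms of $G$.

Since $\mu$ is regular on $\T$, we may translate $\T$ by a positive character $\nu$ close to $1$ without changing the integrals.
Choose $\nu$ so that $\abs{c_i\nu(\gamma_i)}\ne1$ for all $i$. On $\nu\T$, expand the reciprocal of each factor in the denominators of \eqref{eq: gen} and \eqref{eq: mu}
as a convergent geometric series. For the factors in \eqref{eq: mu}, this is a series in $\chi(\gamma_i)$ or in $\chi(\gamma_i)^{-1}$.
Integration extracts the constant term in $\chi$. The result is a linear combination of products of $z^k$, $k=O(n)$, with series as in Lemma \ref{lem: cone} for which $\abs\gamma=O(n)$.
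The data $(\gamma_i,\epsilon_i)$ range over a finite set depending only on $G$ and $\lambda$. Hence the degree is $O(n)$, as required.
\end{proof}

\section{Optimality and compact induction}
We turn to the two complements stated in the introduction.
Let $F$ have characteristic zero, and let $\Lambda$ be a lattice in the Lie algebra of the derived group $G'$ of $G$.
We will use, here and in the next section, the standard fact that the filtrations $K(n)\cap G'$ and $\exp(\varpi^n\Lambda)$ differ by a bounded shift of the index.

\begin{proof}[Proof of Proposition \ref{prop: sharp}]
Let $B=M_0U$ be the standard Borel subgroup, and let $\g=\bigoplus\g(i)$ be the grading by height.
We first find an element $X\in\g(-1)\oplus\g(0)\oplus\g(1)$ that lies in no proper parabolic $F$-subalgebra.

The group $G$ has an anisotropic maximal torus \cite[Theorem 6.21]{PR}. By Kostant's section (see \cite[\S2.4]{Ko}), a regular element of its Lie algebra is stably conjugate
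to some $X\in f+\operatorname{Lie}B$, where $f\in\g(-1)$ is a regular nilpotent element. The centralizer of $X$ is anisotropic, so $X$ lies in no proper parabolic $F$-subalgebra.
Consider an irreducible rational representation over $\bar F$ with regular highest weight and highest weight vector $\xi$. Let $k$ be the height of the difference between its highest and lowest weights.
The lowest weight component of $\exp(tX)\xi$ is $t^kf^k\xi/k!+O(t^{k+1})$, and $f^k\xi\ne0$.
So for small $t\ne0$ we have $\exp(tX)\in uw_0B$ with $u\in U$, where $w_0$ is the longest Weyl element.
Now $X$ is fixed by $\exp(tX)$ and lies in the $B$-stable space $\bigoplus_{i\ge-1}\g(i)$. Hence $\Ad(u^{-1})X$ has the required form, and we rename it $X$.

Let $\Lambda\subset\g$ be a graded lattice. For a fixed large $k$ put $L=\varpi^{2k}\Lambda$ and $X'=\varpi^{-3k}X$.
By \eqref{eq: CH}, $\chi(\exp Y)=\psi(\langle X',Y\rangle)$ is a character of $\exp L$.
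The union of the proper parabolic subalgebras is closed, so $X'+L^*$ does not meet it. Hence $\chi$ is non-trivial on the intersection of $\exp L$ with the unipotent radical of any proper parabolic subgroup.
The extension $\phi$ of $\chi$ by zero is therefore a cusp form. As such, it is a finite sum of supercuspidal matrix coefficients.

Let $a$ be the value at $\varpi$ of the cocharacter $2\rho^\vee$. For a large constant $s$ and $i,j\ge0$ put
\[
K_1=a^i\exp(\varpi^{2i+s}\Lambda)a^{-i},\qquad K_2=a^{-j}\exp(\varpi^{2j+s}\Lambda)a^j.
\]
Both $K_1\cap B$ and $K_2\cap\bar B$ lie in the kernel of $\chi$. By the Iwahori factorizations, the integral of $\phi(k_1k_2)$ over $K_1\times K_2$ is a positive multiple of
the product of the integrals of $\chi$ over $K_1\cap\bar U\cap\exp L$ and over $K_2\cap U\cap\exp L$.
On these two groups $\chi$ depends only on the component of the logarithm in $\g(-1)$ or $\g(1)$, and that component lies in $\varpi^s\Lambda$. So $\chi$ is trivial on both, and the integral is positive.
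Hence some supercuspidal matrix coefficient between vectors fixed by $\exp(\varpi^{2i+s}\Lambda)$ and $\exp(\varpi^{2j+s}\Lambda)$ is non-zero at $a^{-i-j}$.
Since $\dd(a^{-i-j})=(2i+2j)\rho^\vee$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: cind}]
Call two points of the reduced building \emph{$t$-close} if their vector distance lies in the convex hull of the Weyl orbit of $t\rho^\vee$.
Thus $g\in\ball(t)$ if and only if $o$ and $go$ are $t$-close.
The inducing subgroup fixes a point. So $V=\bigoplus V_y$ and $V^\vee=\bigoplus V_y^\vee$, where $y$ runs over a $G$-orbit in the building and $\pi(g)V_y=V_{gy}$.
Let $N$ be the unipotent radical of a proper parabolic subgroup, and let $N_y$ be the stabilizer of $y$ in $N$.
The $N_y$-coinvariants of $V_y$ form a direct summand of the Jacquet module $V_N=0$. Hence $e_{N_y}V_y=0$.

Suppose that $y$ is not $(n-1)$-close to $o$. In an apartment containing both points, choose the positive roots so that $o-y$ is dominant.
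Some simple root exceeds $n-1$ on $o-y$. So do all the roots in the unipotent radical $N$ of the corresponding maximal parabolic subgroup.
Hence $N_y\subset K(n)$, and $e_{K(n)}V_y=0$. It follows that $v$ has components only at points that are $(n-1)$-close to $o$. The same holds for $v^\vee$, with $m$ in place of $n$.
If $g\in\Sigma$, some point is therefore $(n-1)$-close to $go$ and $(m-1)$-close to $o$. The triangle inequality for the vector distance \cite{KLM} gives $g\in\ball(n+m-2)$.
\end{proof}

\section{Proof of main result}
It remains to deduce the theorem from its two variants. We may assume that $\Delta\ne\emptyset$.

\begin{proof}[Proof of Theorem \ref{thm: main}]
Suppose first that $F$ has characteristic zero and that $G$ is semisimple. Apply Theorem \ref{thm: twisted} with $H=G$ and a fixed large $b$.
For a suitable constant $s$, the vector $v$ lies in $V(n+s,0)$, and $v^\vee$ is represented by a vector in $V(m+s,0)$. Hence
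\[
\ell(g)\le n+m-2(1-\kappa)n_\pi+O(1),\qquad g\in\Sigma.
\]
Using \eqref{eq: ell} for each maximal standard parabolic subgroup, we obtain the first part.
If $G$ is quasi-split and almost simple over $F$, then $\kappa<1$, so $\Sigma\subset\ball(n+m-2)$ as soon as $n_\pi$ is large enough.
Only finitely many $\pi$ have $n_\pi$ below a given bound, since by the first part their matrix coefficients of that level lie in a fixed finite-dimensional space.
This proves the second part.

If $G$ is reductive and $F$ has characteristic zero, then $ZG'$ has finite index in $G$, and $\pi|_{G'}$ is a finite direct sum of irreducible supercuspidal representations.
Write $g=zg'f$ with $z\in Z$, $g'\in G'$ and $f$ in a fixed finite set. The level of $\pi(f)v$ is at most $n+O(1)$, and $\dd(g)=\dd(g')+O(1)$.
So the first part for $G$ follows from the first part for $G'$.

For the third part we may assume that $m=n$. For $\alpha\in\Delta$, choose a cocharacter $\lambda$ on which $\alpha$ is positive and the other simple roots vanish,
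and use the notation of \S\ref{sec: hecke}. By Theorem \ref{thm: hecke} and \eqref{eq: Tk}, the average over $a^{-cn}K^+a^{cn}$ annihilates $V^K$.
Write $g=k_1xk_2$, where $k_i\in\K$ and $x$ is a dominant element of the centralizer of $A$.
If $\alpha(\dd(g))$ exceeds a suitable constant multiple of $n$, then $x^{-1}Kx\supset a^{-cn}K^+a^{cn}$. In that case $e_K\pi(g)e_K=0$, because $\K$ normalizes $K$.
Hence there is a constant $c'$ such that $\alpha(\dd(g))\le c'n$ for all $\alpha\in\Delta$ and $g\in\Sigma$. This gives $\Sigma\subset\ball(c'n)$.
\end{proof}

\end{document}
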